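# Conductance distribution of a diffusive quantum dot with single-channel leads, local dephasing and no leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the conductance distribution of an extended disordered quantum dot with two single-channel contacts when dephasing conserves particles locally and nothing leaks out. The dot is modelled as a network of chaotic cells, each with its own voltage probe. For any network with wide links, the distribution at strong dephasing is Gaussian for tunnel contacts and strongly skewed for ballistic contacts in the diffusive regime. When the contacts are surrounded by isotropically scattering shells, we obtain the distribution in closed form to all orders in the diffusion propagator, with explicit error bounds. We also prove the equipartition rule recently conjectured for a dot dephased by measurements.

## I. Introduction

The conductance of a phase-coherent dot with single-channel contacts has a broad, non-Gaussian distribution [1]. Dephasing narrows it, provided that the dephased electrons are kept in the dot. McCann and Lerner [2] imposed this condition diagrammatically and found a nearly Gaussian distribution with

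$$\operatorname{var}G=\frac{4\zeta_\phi}{\beta}\langle G\rangle^2 .\tag{1}$$

Here $\zeta_\phi$ is the diffusion propagator at coinciding points, cut off by dephasing, and $\beta=1$ or $2$ is the Dyson index. Equation (1) covers both the ergodic and the diffusive regime. It is, however, the lowest order in $\zeta_\phi$, and it needs a leakage rate at least comparable to the level spacing. They left open whether a non-perturbative treatment without leakage is possible.

Brouwer and Beenakker [3] needed neither leakage nor an expansion. Their theory is zero-dimensional, since a single voltage probe [4] returns the electrons uniformly over the dot. It disagrees with Ref. [2] about the variance for ballistic contacts and about the mean for $\beta=2$. Recently Beenakker, Sánchez Fernán and Tworzydło [5] replaced the probe by repeated measurements. Their distributions rest on a conjectured equipartition rule.

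In this paper we treat an extended dot without leakage, modelled as a network of chaotic cells with one probe per cell [6]. Let $g$ be the conductance in units of $2e^2/h$, let $\Gamma_1,\Gamma_2$ be the contact transparencies, and put $g_{\rm cl}=\Gamma_1\Gamma_2/(\Gamma_1+\Gamma_2)$. Let $\zeta_{ij}$ be the dephased propagator between contacts $i$ and $j$, normalized so that $\zeta_\phi=2\zeta_{ii}$. For any network with wide links and strong dephasing, $g$ is Gaussian with

$$\operatorname{var}g=\frac4\beta\,g_{\rm cl}^4\sum_{i=1,2}\frac{1-\Gamma_i}{\Gamma_i^2}\,\zeta_{ii},\tag{2}$$

unless both contacts are ballistic. In that case $g$ follows the non-Gaussian law (22), with

$$\operatorname{var}g=\frac{\zeta_{11}^2+\zeta_{22}^2}{4\beta^2}+\frac{\zeta_{12}^2}{4\beta}.\tag{3}$$

In two dimensions $\zeta=\zeta_{ii}$ grows as the logarithm of the dephasing length $L_\phi$ and need not be small. Our main result holds for every $\zeta$, when the surroundings of each contact are modelled by isotropically scattering shells. At strong dephasing, for $0<g<1/2$,

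$$P(g)=\frac{2}{g^2}\int_1^{2/g-3}dy\;w_t(y|y_1)\,w_t\!\left(\tfrac2g-2-y\,\big|\,y_2\right),\qquad t=\frac{2\zeta}{\beta},\tag{4}$$

where $y_i=2/\Gamma_i-1$ and, in terms of Legendre functions,

$$w_t(y|y')=\int_0^\infty dk\,k\tanh(\pi k)\,e^{-(k^2+1/4)t}P_{-\frac12+ik}(y)\,P_{-\frac12+ik}(y').\tag{5}$$

Equation (27) extends this to a dephasing rate comparable to the level spacing. Finally, we prove the conjectures of Ref. [5].

Several ingredients are known. Beenakker and Melsen [7] showed that a single-channel constriction in a fully coherent wire obeys the one-dimensional law (5). Related distributions describe coherent point contacts at the quantum Hall transition [8] and the local density of states [9]. The factor $1-\Gamma$ in Eq. (2) is familiar from atomic contacts [10], and networks of dots have been treated perturbatively at large conductance [11]. What we add is control of dephasing that acts throughout the dot and re-injects electrons locally, and the resulting distributions. All our statements concern the models defined below, without interactions or thermal smearing.

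## II. The two diffusons in a network of cells

The dot is a finite connected network. Cell $v$ has $D_v$ channels and a scattering matrix $U_v$. These matrices are independent and belong to the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble. Cells $v\ne w$ share $M_{vw}$ channels, and $M_{vv}$ channels end on mirrors. Two further channels $e_1,e_2$ are connected to the leads through barriers with $0<\Gamma_i\le1$. We write $\rho_i=\sqrt{1-\Gamma_i}$.

On each passage through cell $v$ an electron enters the probe of that cell with probability $p_v<1$. The incoming and outgoing amplitudes $a_v,b_v$ of the cell and $\varphi_v,\varphi_v'$ of its probe obey

$$b_v=U_v(q_va_v+\sqrt{p_v}\,\varphi_v),\qquad \varphi_v'=U_v(\sqrt{p_v}\,a_v-q_v\varphi_v),\tag{6}$$

with $q_v=\sqrt{1-p_v}$. The rate $\gamma_v=D_vp_v/(1-p_v)$ corresponds to $2\pi\hbar/\tau_\phi\Delta_v$, where $\tau_\phi$ is the dephasing time and $\Delta_v$ the level spacing of the cell.

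Put $\mathcal Q=\bigoplus_v q_vU_v$. Let $\Pi$ exchange the two ends of each link and equal $1$ on mirrors and $\rho_i$ on $e_i$. A unit wave in lead $j$ gives

$$a=\sqrt{\Gamma_j}\,(1-\Pi\mathcal Q)^{-1}e_j,\qquad S_{ij}=-\rho_i\delta_{ij}+\sqrt{\Gamma_i}\,e_i^\dagger\mathcal Qa .\tag{7}$$

We use three standard properties of the ensemble.

- Multiplying any $U_v$ by a phase preserves it.
- Transposing all $U_v$ preserves it, and transposes the full scattering matrix.
- Closing some channels of a circular matrix by a fixed unitary matrix (symmetric if $\beta=1$) leaves a circular matrix on the others, because the defining invariance is inherited.

Let $\mathcal T_{xy}$ be the total transmission from terminal $y$ to terminal $x$, where a terminal is a lead or a probe. We set $V_1=1$, $V_2=0$ and require that no probe draws current, $\sum_y\mathcal T_{vy}(V_v-V_y)=0$. Then $0\le V_v\le1$. Row and column sums of $\mathcal T$ agree by unitarity, so

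$$g=\sum_y\mathcal T_{2y}V_y=\tfrac12\sum_{x,y}\mathcal T_{xy}(V_x-V_y)^2\le1.\tag{8}$$

Both diffusons of Ref. [2] appear in this model. Let $\Lambda$ be the Laplacian of the classical network with conductances $M_{vw}$. The particle-conserving diffuson is the inverse of $\Lambda$, and it gives the classical resistances $R_{vw}$. The diffuson that connects different samples is

$$\zeta=(\Lambda+\hat\gamma)^{-1},\qquad\hat\gamma=\operatorname{diag}(\gamma_v).\tag{9}$$

Define

$$A=1-|S_{11}|^2-|S_{21}|^2,\qquad B_i=1-|S_{i1}|^2-|S_{i2}|^2,\qquad \bar V_i=\frac1{B_i}\sum_v\mathcal T_{iv}V_v .$$

We have $g=|S_{21}|^2+B_2\bar V_2$, and equality of the two lead currents gives $A=B_1\bar V_1+B_2\bar V_2$. Hence, exactly,

$$g=g_0(S)-\frac{B_1B_2}{B_1+B_2}(\bar V_1-\bar V_2),\tag{10}$$

$$g_0(S)=|S_{21}|^2+\frac{AB_2}{B_1+B_2}.\tag{11}$$

The function $g_0$ is the single-probe conductance of Ref. [3]. Since $0\le A\le B_1+B_2$, it is Lipschitz in the $|S_{ij}|^2$ with an absolute constant.

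## III. Conditions for a non-perturbative approach

Suppose that each contact opens into a chain of cells $k=1,\dots,K$ without mirrors, with $M_k\ge3$ channels between cells $k$ and $k+1$. Cell $K+1$ belongs to an otherwise arbitrary network. Choose $m\le K$, call the first $m$ cells of each chain *inner*, and call all other cells the *body*. The two chains may have different parameters. Define

$$r_k=\sum_{j=k}^K\frac1{M_j}+\frac1{\gamma_{K+1}},\qquad
\epsilon=\sum_{\rm inner}\gamma_kr_k,\qquad
\delta=\frac{\max_{\rm body}\sqrt{R_{vw}}}{\min_{\rm body}p_v},\tag{12}$$

and let $\eta$ be the larger of the two values of $r_{m+1}$.

Let $S^0$ be the matrix $S$ with the inner probes switched off. Let $T_i$ be the transmission from lead $i$ through its barrier and coherent inner cells into a reservoir. We prove that, with an absolute constant $C$,

$$\big\langle|g-g_0(S^0)|\big\rangle\le C(\epsilon+\delta),\tag{13}$$

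$$\Big\langle\Big|g_0(S^0)-\frac{T_1T_2}{T_1+T_2}\Big|\Big\rangle\le C\sqrt\eta .\tag{14}$$

Neither bound requires the inner resistance $\sum_{k\le m}1/M_k$ to be small. This is what takes us beyond perturbation theory.

The first input, derived in Appendix A, bounds the intensity that either lead produces in a chain cell:

$$\langle\|a_k\|^2\rangle\le CD_kr_k .\tag{15}$$

The flux into probe $k$ is $p_k\|a_k\|^2$. The mean transmission from the leads to all inner probes is therefore at most $C\epsilon$. By transposition the same holds in the opposite direction.

Let $\mathcal Q^0$ be $\mathcal Q$ with the inner probes off. The resolvent identity gives $S_{ij}-S^0_{ij}=\tilde a^{T}(\mathcal Q-\mathcal Q^0)a$, where $\tilde a$ is the wave from lead $i$ in the transposed network with those probes off. Since $1-q_k\le p_k$, Eq. (15) and the Cauchy–Schwarz inequality give $\langle|S_{ij}-S_{ij}^0|\rangle\le C\epsilon$.

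The second input is that the body voltages are almost equal in every sample. Eliminating the inner cells and leads replaces $\Pi$ by a contraction $\Pi'$, which acts as before on the links of the body and is cell-diagonal otherwise. By Eq. (6), scattering among the body probes is described by

$$\Sigma=-\mathcal Q+U\sqrt p\,(1-\Pi'\mathcal Q)^{-1}\Pi'\,U\sqrt p .$$

The diagonal matrix $V$ of body voltages commutes with $U$ and $p$, so

$$[V,\Sigma]=U\sqrt p\,(1-\Pi'\mathcal Q)^{-1}[V,\Pi']\,(1-\mathcal Q\Pi')^{-1}U\sqrt p .$$

We solve for $[V,\Pi']$ and take Hilbert–Schmidt norms. With $\mathcal E=\frac12\sum_{\rm body}\mathcal T_{vw}(V_v-V_w)^2$, the result is

$$\tfrac12\sum_{\rm body}M_{vw}(V_v-V_w)^2\le\frac{16\,\mathcal E}{(\min p_v)^2}.$$

By Dirichlet's principle the left side is at least $(V_v-V_w)^2/R_{vw}$ for any two body cells. Together with Eq. (8), this bounds the spread of the body voltages:

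$$\operatorname{osc}V\equiv\max V_v-\min V_v\le4\delta\sqrt{\mathcal E}\le4\delta.\tag{16}$$

Each $\bar V_i$ lies within $B_i^{-1}\sum_{\rm inner}\mathcal T_{ik}$ of the range of the body voltages. Equation (10) then gives $\langle|g-g_0(S)|\rangle\le C(\epsilon+\delta)$, and the Lipschitz property of $g_0$ gives Eq. (13).

Appendix A also shows that $S^0$ differs by at most $C\eta$, in mean square, from a diagonal matrix with moduli $\sqrt{1-T_i}$. For such a matrix $g_0=T_1T_2/(T_1+T_2)$, which proves Eq. (14).

## IV. Mean and variance of conductance

We first attach the contacts directly to cells $v_1,v_2$ of an arbitrary network, such as a lattice in two or three dimensions. All $M_{vw}$ grow in proportion to a parameter $M$, at fixed $0<p_v<1$. This is the weak-disorder limit at a fixed ratio of the dot size to $L_\phi$. The quantities $\zeta_{ij}\equiv\zeta_{v_iv_j}$ and $R\equiv R_{v_1v_2}$ are then $O(1/M)$.

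Let $s$ be the matrix $S$ for ballistic contacts. Appendix B shows that the elements of $\sqrt M\,s$ have bounded moments and become independent circular Gaussian variables, except that $s_{12}=s_{21}$ for $\beta=1$. Their variances are given by

$$\langle|s_{ii}|^2\rangle\simeq2\zeta_{ii}/\beta,\qquad\langle|s_{12}|^2\rangle\simeq\langle|s_{21}|^2\rangle\simeq\zeta_{12}.\tag{17}$$

It also shows that, with relative errors vanishing in probability,

$$\mathcal T_{vw}\simeq\gamma_v\zeta_{vw}\gamma_w\quad(v\ne w),\qquad \mathcal T_{vj}\simeq\mathcal T_{jv}\simeq\Gamma_j\gamma_v\zeta_{vv_j}.\tag{18}$$

The probe equations are

$$\sum_w\mathcal T_{vw}(V_v-V_w)=\mathcal T_{v1}(1-V_v)-\mathcal T_{v2}V_v .$$

By Eq. (16) and $A=B_1\bar V_1+B_2\bar V_2$, all $V_v$ tend to $\Gamma_1/(\Gamma_1+\Gamma_2)$. The right side therefore tends to $g_{\rm cl}\gamma_v(\zeta_{vv_1}-\zeta_{vv_2})$. The operator on the left annihilates constants and equals $\hat\gamma-\hat\gamma\zeta\hat\gamma=\hat\gamma\zeta\Lambda$ up to $o(M)$.

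Thus $V$ is, up to a constant and $o(1/M)$, the classical potential of a current $g_{\rm cl}$ from $v_1$ to $v_2$. Using $\zeta\hat\gamma=1-\zeta\Lambda$, we find

$$\bar V_1-\bar V_2=g_{\rm cl}(R-\zeta_{11}-\zeta_{22}+2\zeta_{12})+o(1/M).\tag{19}$$

To expand $g_0$, we use $S=-\rho+\sqrt\Gamma\,s(1-\rho s)^{-1}\sqrt\Gamma$. It gives $|S_{12}|^2=\Gamma_1\Gamma_2|s_{12}|^2+O(s^3)$ and

$$\frac1{1-|S_{11}|^2}=\frac{|1-\rho_1s'|^2}{\Gamma_1(1-|s'|^2)},\qquad s'=s_{11}+\frac{\rho_2s_{12}s_{21}}{1-\rho_2s_{22}},$$

and likewise with the contacts exchanged. Equation (11) can be written as

$$\frac1{g_0}=\frac{1/B_1+1/B_2}{1+|S_{12}|^2/B_1+|S_{21}|^2/B_2}.$$

Expanding to second order in $s$ and inserting Eq. (19) into Eq. (10), we obtain, in probability,

$$\begin{aligned}\frac1g={}&\frac1{g_{\rm cl}}+R+\sum_i\left[\frac{(2-\Gamma_i)|s_{ii}|^2-2\rho_i\operatorname{Re}s_{ii}}{\Gamma_i}-\zeta_{ii}\right]\\&-|s_{12}|^2-|s_{21}|^2+2\zeta_{12}-\frac{2\rho_1\rho_2}{g_{\rm cl}}\operatorname{Re}(s_{12}s_{21})+o(1/M).\end{aligned}\tag{20}$$

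This is uniform for $\Gamma_i$ bounded away from zero. It therefore includes the crossover between tunnel and ballistic contacts at $1-\Gamma_i\sim\zeta_{ii}$.

Moments may also be read off from Eq. (20). To see this, multiply the probe equations by $V_v-\min V$ and sum over $v$. The right sides have absolute sum at most 2. The differences between row and column sums of $\mathcal T_{vw}$ have absolute sum at most 4. Hence $\mathcal E\le4\operatorname{osc}V$, and Eq. (16) improves to $\operatorname{osc}V\le64\delta^2=O(1/M)$ in every sample. The remainder in $g$ is thus bounded by a constant times $\|s\|^3+1/M$, which gives the required uniform integrability.

The mean conductance is

$$\langle g\rangle=g_{\rm cl}-g_{\rm cl}^2\left\{R+\sum_i\zeta_{ii}\left[\frac2\beta-1+\frac{4(1-\Gamma_i)}{\beta(\Gamma_1+\Gamma_2)}\right]\right\}+o(1/M).\tag{21}$$

If some $\Gamma_i<1$, the terms linear in $s_{ii}$ dominate the fluctuations, which are then Gaussian with the variance (2). If $\Gamma_1=\Gamma_2=1$, these terms vanish and

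$$g\simeq\frac12-\frac14\left[R+\sum_i\zeta_{ii}\Big(\frac2\beta X_i-1\Big)-\zeta_{12}(X_3+X_4-2)\right].\tag{22}$$

The $X_n$ are independent exponential variables of unit mean, except that $X_3=X_4$ for $\beta=1$. Equation (3) follows.

For a single cell, $R=0$ and $\zeta_{ij}=1/\gamma$, and we recover the strong-dephasing results of Ref. [3]. In the diffusive regime, $\zeta_{12}\ll\zeta_{11}=\zeta_{22}$, the ballistic law is qualitatively different. The distance of $g$ below a sharp upper edge, in units of $\zeta_{11}/2\beta$, has the density $xe^{-x}$. The skewness is $-\sqrt2$ for both values of $\beta$, whereas the zero-dimensional law is symmetric for $\beta=2$. Breaking time-reversal symmetry reduces the variance by a factor of 4 instead of 3.

## V. Distribution of conductance to all orders

We now find the distribution of the $T_i$ in Eq. (14). A barrier followed by $k-1$ coherent cells is a unitary scatterer with a single channel on the lead side. By the polar decomposition it consists of one barrier $T^{(k-1)}$ and of mirrors, between unitary factors.

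The factors on the dot side can be absorbed into $U_k$. Closing the mirrors then leaves a circular matrix of size $M_k+1$. Its diagonal element $\alpha_k$ is independent of the earlier cells, has a uniform phase, and satisfies

$$\operatorname{Prob}(|\alpha_k|^2>x)=(1-x)^{b_k},\qquad b_k=\beta M_k/2.\tag{23}$$

The same variables occur in the Killip–Nenciu reduction of circular ensembles [12]. Summing the multiple reflections gives

$$T^{(k)}=\frac{T^{(k-1)}(1-|\alpha_k|^2)}{\big|1-\sqrt{1-T^{(k-1)}}\,\alpha_k\big|^2},\qquad T^{(0)}=\Gamma_i,\quad T^{(m)}=T_i.\tag{24}$$

For $y=2/T-1$, Eq. (24) is the hyperbolic law of cosines with a uniform angle and a step $c_k=(1+|\alpha_k|^2)/(1-|\alpha_k|^2)$. By the addition theorem, each step multiplies $\langle P_\nu(y)\rangle$ by $\langle P_\nu(c_k)\rangle$.

Laplace's integral identifies $P_\nu(c_k)$ with the phase average of $[(1-|\alpha_k|^2)/|1-\alpha_k|^2]^{\nu+1}$. Expanding in $\alpha_k$ and using Eq. (23), we get

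$$\langle P_\nu(c_k)\rangle=\frac{b_k}{b_k+\nu+1}\,{}_2F_1(\nu+1,\nu+1;b_k+\nu+2;1).$$

Gauss's formula then gives, exactly for all channel numbers,

$$\big\langle P_\nu(2/T_i-1)\big\rangle=P_\nu(y_i)\prod_{k=1}^m\frac{(b_k+\nu)!\,(b_k-\nu-1)!}{b_k!\,(b_k-1)!},\tag{25}$$

for $|\operatorname{Re}\nu+\frac12|<\min_k b_k+\frac12$.

Let $\min M_k\to\infty$ with $\sum_{k\le m}1/M_k\to\zeta$. Each factor equals $\exp[\nu(\nu+1)/b_k+O(b_k^{-2})]$, so the product tends to $e^{\nu(\nu+1)t}$ with $t=2\zeta/\beta$. On the line $\operatorname{Re}\nu=-\frac12$ these averages are the characteristic functions for the hyperbolic plane, whose convergence implies convergence in distribution [13]. Mehler–Fock inversion shows that $2/T_i-1$ has the limiting density $w_t(y|y_i)$.

The two chains are independent. Equations (13) and (14) therefore prove Eq. (4) whenever $\epsilon,\delta,\eta\to0$. For unequal chains each factor in Eq. (4) has its own $t$.

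These conditions are met by a dot with spatially uniform dephasing. In two dimensions, shells around a contact with a fixed area ratio $\omega<1$ have equal conductances. We therefore take $M_k=M$ and $\gamma_k=\gamma\,\omega^{K+1-k}$, and join both chains to a central cell with rate $\gamma$. Let $M\to\infty$ with $K/M\to\zeta$.

The diffusive regime is $\gamma\ge M$, and we allow $\gamma$ to be as large as any fixed power of $M$. Take as inner cells those with $\gamma_k\le M^{3/4}$. The body then has $O(\ln M)$ cells, each with $p_v\ge M^{-1/4}/3$, and

$$\epsilon+\delta+\sqrt\eta=O(M^{-1/4}\ln M).$$

So Eq. (4) holds for every value of $\zeta$. Using $P_1$ and $P_2$, the first two cumulants of the resistance in this limiting distribution are

$$\Big\langle\frac1g\Big\rangle=1+\Big(\frac1{g_{\rm cl}}-1\Big)e^{2t},\qquad
\operatorname{var}\frac1g=\frac14\sum_i\Big[\frac13+\Big(y_i^2-\frac13\Big)e^{6t}-y_i^2e^{4t}\Big].\tag{26}$$

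For $t\ll1$ this agrees with Eqs. (2) and (3). For $t\gtrsim1$ the distribution is broad and non-Gaussian, even though the dephasing rate greatly exceeds the level spacing.

In the ergodic regime, $\gamma\le M$, we take $m=K$. Then $\delta=0$, $\eta=1/\gamma$ and $\epsilon=O(\omega)$. Here we let $\omega\to0$, so that the central cell holds almost all of the area. If $\gamma\to\infty$, Eq. (4) follows again.

If $\gamma$ stays finite, we use Eq. (13) alone. The polar decomposition replaces the two chains by barriers $T_1,T_2$ and mirrors on the central cell. That cell is the model of Ref. [3], up to an overall factor $q\to1$ in its scattering matrix. Hence

$$P(g)=\iint dy\,dy'\,w_t(y|y_1)\,w_t(y'|y_2)\,P_{\rm BB}\Big(g\,\Big|\,\frac2{1+y},\frac2{1+y'};\gamma\Big),\tag{27}$$

where $P_{\rm BB}(g|\Gamma_1,\Gamma_2;\gamma)$ is the distribution defined by Eqs. (5), (19), (20) and (26) of Ref. [3]. Their theory is the case $t=0$.

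To compare with Ref. [2], connect one body probe to a grounded reservoir by a conductance $\lambda$. This adds $\lambda V_v$ to the balance $A=B_1\bar V_1+B_2\bar V_2$, and the argument of Sec. III gives a current $g=T_1T_2/(T_1+T_2+\lambda)$ into lead 2.

For $\Gamma_i\to0$, the diffusion operator $\partial_y(y^2-1)\partial_y$ that generates Eq. (5) reduces to $\partial_yy^2\partial_y$. Then $\ln(T_i/\Gamma_i)$ is normal with mean $-t$ and variance $2t$. If leakage dominates, $g\propto T_1T_2$ and

$$\operatorname{var}g/\langle g\rangle^2=e^{4t}-1=e^{4\zeta_\phi/\beta}-1 .$$

Equation (1) is the first term of this expression. It describes opaque contacts with dominant leakage; without leakage, Eq. (2) gives a quarter of it for equal opaque contacts.

This accounts for both disagreements between Refs. [2] and [3]. The term linear in $\tau_\phi$ in the variance carries the factors $1-\Gamma_i$, so it cannot be extrapolated to ballistic contacts. The product $T_1T_2$ has no correction to its mean for opaque contacts, but the series combination has one even for $\beta=2$, as Eq. (21) shows.

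## VI. Dephasing without reservoirs

In the model of Ref. [5], a single circular matrix $U$ acts at each time step on $N$ open and $M$ closed channels. The open components of the state $\psi$ then leave the dot. With probability $w_m^2|\psi_m|^2$ the state collapses onto the closed channel $m$. Otherwise each closed component is multiplied by $\sqrt{1-w_m^2}$. Two cases are considered:

- (i) one $w_m$ equals 1 and the others vanish;
- (ii) all $w_m=w$, with $Mw^2=\gamma$ fixed.

Conjectures I and II of Ref. [5] state that, as $M\to\infty$ at fixed $N$, an injected electron that has collapsed leaves through every open channel with the same probability. Appendix C proves both, for $\beta=1,2$ and every $N$, in the sense of convergence in the mean. For two single-channel leads, the probability $g$ of transfer from lead 1 to lead 2 thus obeys

$$\big\langle\,\big|g-\tfrac12(1+|S_{21}|^2-|S_{11}|^2)\big|\,\big\rangle\to0,\tag{28}$$

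where $S$ contains the amplitudes of the collapse-free evolution. The limiting distributions derived from the conjectures in Ref. [5] therefore hold unconditionally.

In conclusion, the two kinds of level broadening can be kept apart non-perturbatively and without leakage. Coherent diffusion near a contact gives it a random transparency, while particle conservation fixes how the two contacts combine. Equations (20)–(22) hold for every network, to leading order in $\zeta$. Equations (4) and (27) hold to all orders, but assume isotropic shells and a body of small resistance. Their opaque-contact limit matches the log-normal density of states found for a continuous two-dimensional metal [9]. We have not proved them for such a metal, and removing the isotropy assumption remains open.

## Appendix A: Intensity in a chain

**A bound for one cell.** Let $U$ be circular of size $D$. Let $\mathcal R$ be a fixed matrix with $\|\mathcal R\|<1$, symmetric if $\beta=1$, and put $F=U(1-\mathcal RU)^{-1}$. For unit vectors $x,y$ we claim that

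$$\langle|y^\dagger Fx|^2\rangle\le C/M\quad\text{if }\mathcal R,x,y\text{ vanish on }M\ge3\text{ channels},\tag{A1}$$

$$\langle|y^\dagger Fx|^2\rangle\le C/(pD)\quad\text{if }\|\mathcal R\|^2\le1-p.\tag{A2}$$

Let $P$ project onto the remaining channels in the first case, and let $P=1$ in the second. The singular value decomposition (Takagi's for $\beta=1$) and the invariance of $U$ make $\mathcal R$ diagonal, at the cost of rotating $x$ and $y$.

The average is subharmonic in each diagonal element, so it is largest when they all have the modulus $q=\|\mathcal R\|$. Absorbing their phases in $U$, we may take $\mathcal R=qP$. Polarization and invariance reduce the problem to a diagonal element $F_{11}$; for $\beta=1$ one first splits $x,y$ into real and imaginary parts. Phase averaging gives

$$\langle|F_{11}|^2\rangle=\sum_{n\ge0}q^{2n}\big\langle|[U(PU)^n]_{11}|^2\big\rangle .$$

In the first case we bound this by its value at $q=1$, which is allowed because $PUP$ almost surely has spectral radius below one. Closing the other channels in the range of $P$ gives $F_{11}=\alpha/(1-\alpha)$, with $\alpha$ distributed as in Eq. (23). Its mean square is $\langle|\alpha|^2/(1-|\alpha|^2)\rangle=2/(\beta M-2)$, which proves Eq. (A1).

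In the second case $(U^n)_{11}=\sum_lu_l\lambda_l^n$. The Dirichlet weights $u_l$ are independent of the eigenvalues $\lambda_l$, with $\langle u_l^2\rangle\le3/D^2$ and $\langle u_lu_{l'}\rangle\le1/D^2$ for $l\neq l'$. The exact form factors [14] satisfy $\langle|\operatorname{tr}U^n|^2\rangle\le2D$ for $n\ge1$. Hence $\langle|(U^n)_{11}|^2\rangle\le5/D$, and summing over $n$ proves Eq. (A2).

**Proof of Eq. (15).** We may assume that all $p_k>0$. The general case follows from Fatou's lemma, since $1-\Pi\mathcal Q$ is almost surely invertible.

Let the source be the lead of the chain considered. For $j\le K$, let $a^{(j)}$ be the wave when $U_{j+1}$ is replaced by zero, and put $a^{(K+1)}=a$. The increment $a^{(j)}-a^{(j-1)}$ has zero average over the phase of $U_j$, and earlier terms do not contain $U_j$. The increments are therefore orthogonal.

In a cell $k<j$ the increment is $Yb_j$, where

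$$b_j=q_jU_j(1-q_j\mathcal RU_j)^{-1}x .$$

Here $x$ is the wave arriving at cell $j$ when $U_j=0$, so $\|x\|\le1$. The matrix $\mathcal R$ describes reflection from the surroundings of cell $j$, and $Y$ is the response in cell $k$ to waves sent back from cell $j$. None of $x,\mathcal R,Y$ depends on $U_j$. Applying Eq. (A1) or (A2) to each row of $Y$ bounds the mean square of the increment by $C\langle\operatorname{tr}YY^\dagger\rangle/M_j$ for $j\le K$, and by $C\langle\operatorname{tr}YY^\dagger\rangle/\gamma_{K+1}$ for $j=K+1$.

Let $W$ be $\Pi\mathcal Q$ restricted to cells $1,\dots,j-1$, and put $Z=(1-W)^{-1}$. The projector onto the channels arriving from cell $j$ is at most $1-WW^\dagger$. Also

$$Z(1-WW^\dagger)Z^\dagger=Z+Z^\dagger-1,$$

and the average of the right side over a common phase of all cells is $1$. Hence $\langle\operatorname{tr}YY^\dagger\rangle\le D_k$.

The first term is $a_k^{(k)}=x+\mathcal Rb_k$, and $\mathcal R$ acts on $D_k-M_k$ channels only. By Eq. (A1) its mean square is at most $CD_k/M_k$. Adding the increments proves Eq. (15). If the source is the other lead, the wave in the chain vanishes for $U_{K+1}=0$, and only the last increment is present.

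The same decomposition applies to $S^0$, starting from $j=m$. Now $Y$ is a row of a scattering matrix and has norm at most one. The increments of $S^0_{ii}$ have total mean square at most $Cr_{m+1}$, and $\langle|S^0_{12}|^2\rangle,\langle|S^0_{21}|^2\rangle\le C\eta$. These are the estimates used for Eq. (14).

## Appendix B: Amplitudes in a network with wide links

Take ballistic contacts and put $G=\sum_{n\ge0}\mathcal Q(\Pi\mathcal Q)^n$, so that $s_{ij}=e_i^\dagger Ge_j$. We use two published facts.

1. An $L$-Lipschitz function of independent Haar unitary matrices of size at least $D$, in the Hilbert–Schmidt metric, has sub-Gaussian fluctuations of order $L/\sqrt D$ [15]. This covers $\beta=1$ through $U=OO^T$ with $O$ Haar unitary.
2. The average of $n$ entries and $n$ conjugate entries of a circular matrix is a sum over matchings of indices [16]. The weight is $D^{-n}[1+O(1/D)]$ if whole entries are matched, in either orientation for $\beta=1$, and $O(D^{-n-1})$ otherwise. Averages with unequal numbers of entries and conjugates vanish.

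An element of the term of $G$ with $n$ factors $U$ has zero mean and Lipschitz constant $O(nq^n)$, where $q=\max q_v<1$. By the first fact, $\sqrt M\,G_{cd}$ has bounded moments, and the series may be truncated uniformly in $M$.

Each retained term is a sum over paths. Consider a product of $l$ such terms and $l'$ conjugate terms, with $n$ matrix entries in each group. The two groups contain $n-l$ and $n-l'$ summed indices. A matching ties the indices into classes. Each class that remains free contains an index from both groups and contributes $O(M)$.

The average is thus $O(M^{-\max(l,l')})$. For $l=l'$ this order is reached only if whole entries are matched and every summed index is tied to exactly one conjugate index. Each path is then paired with an identical one or, for $\beta=1$, with a reversed one. This is Wick's theorem.

A pair of paths has weight $(1-p_v)/D_v$ for each visit to a cell and $M_{vw}$ for each step. These weights sum to the inverse of the matrix $\delta_{vw}D_v/(1-p_v)-M_{vw}$, which is $\zeta$ to leading order. The $G_{cd}$ with $c$ in cell $v$ and $d$ in cell $w$ are therefore asymptotically independent circular Gaussians of variance $\zeta_{vw}$. For $\beta=1$, $G$ is symmetric and the diagonal variances are doubled. This proves Eq. (17).

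By Eq. (6), for $v\neq w$,

$$\mathcal T_{vw}=\frac{\gamma_v\gamma_w}{D_vD_w}\sum_{c\in v,\,d\in w}|G_{cd}|^2,\qquad
\mathcal T_{vj}=\frac{\gamma_v}{D_v}\sum_{c\in v}|(Ge_j)_c|^2 .$$

The cases $l=1,2$ give the means of these sums and show that their relative variances vanish. Barriers change $G$ by a bounded matrix of rank at most two, which is negligible in the first sum. They multiply the wave from lead $j$ by $\sqrt{\Gamma_j}$, up to $O(\|s\|)$. Transposition gives $\mathcal T_{jv}$, and Eq. (18) follows.

## Appendix C: The equipartition rule

Let $Q$ be diagonal, equal to $0$ on open channels and to $\sqrt{1-w_m^2}$ on closed ones. Put

$$f(x,y)=\sum_{t\ge0}\big|[U(QU)^t]_{xy}\big|^2 .$$

After a collapse onto $m'$, the next event is an exit through $n$ with probability $f(n,m')$, or a collapse onto $m$ with probability $\kappa_{mm'}=w_m^2f(m,m')$. For a stationary wave injected in channel $n_0$, the first collapse has probabilities $\mu_m=w_m^2|[U(1-QU)^{-1}]_{mn_0}|^2$.

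For collapsed electrons, the difference between the exit probabilities through two open channels $n,n'$ is

$$\Delta=\sum_m\sum_{k\ge0}(\kappa^k\mu)_m\,d_m,\qquad d_m=f(n,m)-f(n',m).$$

Multiplying $U$ by a phase leaves $\kappa$ and $d$ unchanged, and the phase average of $\mu_m$ is $\bar\mu_m=w_m^2f(m,n_0)$. The sum $\sum_y(1-Q_{yy}^2)f(m,y)$ telescopes in $t$ and is at most 1. Hence $\bar\mu+\kappa w^2\le w^2$ componentwise, and $\sum_k\kappa^k\bar\mu\le w^2$.

The mean number of collapses is therefore finite. Since $QU$ almost surely has spectral radius below one, every electron eventually exits. Moreover,

$$\langle|\Delta|\rangle\le\sum_mw_m^2\langle|d_m|\rangle .$$

As $\sum_m w_m^2$ is fixed and the monitored channels are equivalent, it remains to show that $\langle|d_m|\rangle\to0$ for one of them.

By Parseval's identity, $d_m=\int\Phi(\theta)\,d\theta/2\pi$, where $\Phi=|a_n|^2-|a_{n'}|^2$ and $a=U(1-e^{i\theta}QU)^{-1}e_m$. In both cases $Q=q(1-P)$ with a projector $P$; in case (i) $q=1$ and the range of $P$ includes $m$. With $z=qe^{i\theta}$ and $\mathcal G=(1-zU)^{-1}$, the resolvent identity gives

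$$Pa=z^{-1}(P\mathcal GP)^{-1}P(\mathcal G-1)e_m .$$

Since $\mathcal G+\mathcal G^\dagger\ge1$, the inverse has norm at most 2. So $\Phi$ is a continuous function of the block $\mathcal G'$ of $\mathcal G$ on the open channels and $m$. It is odd under the exchange of $n$ and $n'$.

We next check that $\mathcal G'$ is bounded in probability and that $\langle\Phi^2\rangle$ is bounded. Put $D=N+M$.

- In case (i), $|\Phi|\le1$. By the closing property, $(1-\mathcal G'^{-1})/z$ is circular of size $N+1$, so the distribution of $\mathcal G'$ does not depend on $M$.
- In case (ii), Eq. (A2) bounds the second moments of $\mathcal G'$. Averaging over eigenvectors gives $\langle\Phi^2\rangle\le C\langle(D^{-2}\operatorname{tr}\mathcal G^\dagger\mathcal G)^2\rangle$. This is bounded because $w^2\mathcal G^\dagger\mathcal G=\mathcal G+\mathcal G^\dagger-1$ and $\langle|D^{-1}\operatorname{tr}\mathcal G|^2\rangle\le\langle|\mathcal G_{11}|^2\rangle$.

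We may therefore replace $\Phi$ by its symmetric truncation $\Phi_L$ at the levels $\pm L$, with a mean error $O(1/L)$.

The relevant eigenvector components of $U$ form the matrix $(\xi\xi^\dagger)^{-1/2}\xi$. Here $\xi$ is an $(N+1)\times D$ Gaussian matrix, real for $\beta=1$, with entries of variance $1/D$ that are independent of the eigenvalues $\lambda_j$. Since $\xi\xi^\dagger\to1$, its columns $\xi_j$ give

$$\mathcal G'=\sum_j\frac{\xi_j\xi_j^\dagger}{1-z\lambda_j}+o(1)$$

in probability. Outside a fixed arc around $e^{-i\theta}$ the denominators are bounded away from zero. There we may replace $\xi_j\xi_j^\dagger$ by its mean, with an error of variance $O(1/D)$.

For $\theta\ne\theta'$ choose disjoint arcs. Given the eigenvalues, the two approximating matrices are independent, and each has a distribution invariant under $n\leftrightarrow n'$. Since $\Phi_L$ is odd, bounded and continuous, $\langle\Phi_L(\theta)\Phi_L(\theta')\rangle\to0$. Dominated convergence shows that $\int\Phi_L\,d\theta\to0$ in mean square. Letting $L\to\infty$ gives $\langle|d_m|\rangle\to0$, which completes the proof.
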